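# Hybrid matter-wave–microwave lattice solitons: stability at all norms and infinitely many stability switches

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the discrete Gross–Pitaevskii equation with long-range kernel $|m-n|$ and onsite cubic coefficient $g$, which describes a microwave-coupled condensate in a deep optical lattice. The stability of its onsite- and offsite-centered solitons was previously examined numerically for $g=0,\pm1$. We prove three results. For $g\le 1/2$ and every norm, the ground states are onsite-centered and orbitally stable, while offsite-centered energy minimizers are unstable. For $g>1/2$ and large norms, exactly one type is stable, and the two types trade places at $g=1,\,2,\,2+\sqrt2,\dots$. At every fixed norm, each type loses and regains stability infinitely many times as $g$ grows. This switching is asymptotically periodic in $\sqrt g$. It is driven by the pinning of the soliton's Thomas–Fermi edge, which we show does not vanish for any norm.

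## I. INTRODUCTION

A microwave field that couples two hyperfine states of a Bose–Einstein condensate is deformed by the atoms. In one dimension this feedback produces an attractive potential that grows linearly with distance and supports hybrid matter-wave–microwave solitons [1]. For equal components, the model is the Schrödinger–Newton equation, whose ground state was analyzed in [2].

Luo *et al.* [3] introduced the lattice version of the system. Their computations showed that onsite-centered solitons are stable and offsite-centered ones unstable for contact coefficients $g=-1$ and $0$. At $g=1$ the roles were reversed, apart from a bistability interval at small norms, and this was presented as the rule for repulsive interactions.

Proving such statements at all norms is delicate, because the two types of solitons differ by an exponentially small energy near the continuum limit [4]. For other discrete nonlinear Schrödinger equations, stability has been established near the anti-continuum limit [5], and unimodal solitons have been constructed variationally [6]. Exchanges of stability have been reported for dipolar, cubic-quintic, saturable and quantum-droplet lattices [7]. We know of no rigorous stability result for the model of [3].

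Here we prove the all-norm conclusions of [3] for $g\le0$, for solitons defined by energy minimization, and extend them to $g\le1/2$. We then show that repulsion does not select the offsite soliton in general: the reversal at $g=1$ begins an infinite sequence of switches. The case $g\le1/2$ adapts the Fourier rearrangement method of Lenzmann and Sok and of Bugiera, Lenzmann and Sok [8], together with the observation that onsite and offsite states differ only through umklapp terms [4]. The repulsive case rests on a discrete counterpart of the Painlevé-II edge layer [9].

Section II sets up the model and a stability criterion. Section III treats $g\le1/2$. Stronger repulsion is analyzed at large norms in Section IV and at an arbitrary norm in Section V. Section VI summarizes the results and their limits.

## II. THE MODEL

### A. The formulation

For equal components, the system of [3] reduces to

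$$
i\dot U_n=-\tfrac12\Delta U_n+U_n\sum_m|m-n||U_m|^2+g|U_n|^2U_n , \tag{1}
$$

where $\Delta U_n=U_{n+1}-2U_n+U_{n-1}$. To keep solitons centered at the origin, we let $n$ run over $\mathbb Z$ or over $\mathbb Z+\frac12$. Bonds are labeled by their midpoints $x$, and $\nabla U_x=U_{x+1/2}-U_{x-1/2}$. With $\rho=|U|^2$, the norm and energy are

$$
N=\sum_n\rho_n,\qquad E=\frac12\sum_x|\nabla U_x|^2+\frac g2\sum_n\rho_n^2+\frac12\sum_{m,n}|m-n|\rho_m\rho_n . \tag{2}
$$

We work in the space $X$ with $\|U\|_X^2=\sum(1+|n|)\rho_n$, which embeds compactly in $\ell^2$. Since $\sum_m|m-n|\rho_m=N|n|+O(\|U\|_X^2)$, Eq. (1) is a locally Lipschitz perturbation in $X$ of $i\dot U_n=N|n|U_n$. Its solutions conserve $N$ and $E$. They are global, because only the bounded hopping term changes $\|U\|_X$.

We also have

$$
\frac12\sum_{m,n}|m-n|\rho_m\rho_n=N\sum_n|n|\rho_n-\frac12\sum_{m,n}(|m|+|n|-|m-n|)\rho_m\rho_n . \tag{3}
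$$

The last kernel lies between $0$ and $2\sqrt{|mn|}$. Hence $E$ equals $N\|U\|_X^2$ plus a weakly continuous functional.

Stationary states $U=e^{-i\mu t}u$ with real $u\in X$ satisfy

$$
-\tfrac12\Delta u+gu^3=pu,\qquad p_n=\mu-\sum_m|m-n|u_m^2 . \tag{4}
$$

As $p_n\to-\infty$, they decay faster than any exponential. We use the following terms.

- A *soliton* is a positive even solution of (4). It is *onsite* on $\mathbb Z$ and *offsite* on $\mathbb Z+\frac12$.
- A soliton is *minimal* if it minimizes $E$ among even sequences of the same norm on its lattice.
- A *ground state* minimizes $E$ at fixed $N$, without a symmetry constraint.

The double sum in (2) is at least $N\min_l\sum_n|n-l|\rho_n$, with $l$ a lattice site. For even $\rho$ it is at least $N\sum|n|\rho_n$. By (3), minimizing sequences are therefore precompact in $X$, after lattice shifts in the case of ground states. Also, $E(|U|)\le E(U)$, and nonzero nonnegative solutions of (4) are positive. Thus ground states and minimal solitons of both types exist for all $N>0$ and $g$, and all minimizers are positive up to a constant phase.

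### B. The stability criterion

The substitution $U=e^{-i\mu t}(u+v+i\tilde v)$ gives the linearized system $\partial_t v=L_-\tilde v$, $\partial_t\tilde v=-L_+v$. Here

$$
L_-=-\tfrac12\Delta+gu^2-p,\qquad M=L_-+2gu^2,\qquad (L_+v)_n=(Mv)_n+2u_n\sum_m|m-n|u_mv_m .
$$

Since $L_-u=0$,

$$
\langle v,L_-v\rangle=\frac12\sum_nu_nu_{n+1}\Big(\frac{v_{n+1}}{u_{n+1}}-\frac{v_n}{u_n}\Big)^2 . \tag{5}
$$

For real $v\perp u$, the second variation of $E$ at fixed norm is

$$
Q(v)=\langle v,L_+v\rangle=\langle v,Mv\rangle-4\sum_x\Big(\sum_{n<x}u_nv_n\Big)^2 . \tag{6}
$$

We call $u$ *stable* if it is orbitally stable in $X$ modulo a phase, and *unstable* if the linearized system has an exponentially growing mode. The following criterion is standard [10].

**Lemma 1.** *A soliton is stable if it is a strict local minimizer of $E$ among real sequences of the same norm. In particular, this holds if $Q(v)>0$ for all nonzero $v\perp u$. It is unstable if $Q(v)<0$ for some $v\perp u$.*

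*Proof.* The form $Q$ is $N\|v\|_X^2$ plus a compact form, so positivity implies coercivity. Comparing $U$ with $|U|$ extends strict local minimality to complex sequences, modulo a phase.

If stability failed, there would be a sequence at a small fixed distance from the orbit of $u$, with norms and energies tending to those of $u$. By (3) and local minimality, a weak limit lies on the orbit and the convergence is strong. This is a contradiction.

If $Q$ takes a negative value, then $\langle v,L_+v\rangle/\langle v,L_-^{-1}v\rangle$ attains a negative minimum $-\lambda^2$ on $u^\perp$, because $L_-$ has compact resolvent. The minimizer satisfies $L_-L_+v=-\lambda^2v$, which gives a mode growing as $e^{\lambda t}$. ∎

For $g>0$ the operator $M$ is positive, and we define

$$
\Lambda=\min_{0\ne v\perp u}\frac{\langle v,Mv\rangle}{4\sum_x\big(\sum_{n<x}u_nv_n\big)^2}. \tag{7}
$$

The soliton is stable if $\Lambda>1$ and unstable if $\Lambda<1$.

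## III. ATTRACTIVE AND WEAKLY REPULSIVE ONSITE INTERACTIONS

**Theorem 1.** *Let $g\le1/2$ and $N>0$. Up to shifts and phases, the ground states are exactly the minimal onsite solitons. There are finitely many of them, and each is stable. Every minimal offsite soliton has strictly higher energy and is unstable.*

### A. The energy in Fourier space

Let $\hat U(\xi)=\sum U_ne^{-in\xi}$. Integrals in this section run over $(-\pi,\pi)$ unless stated otherwise. Fejér's identity

$$
|n|=\frac1{2\pi}\int\frac{1-\cos n\omega}{1-\cos\omega}\,d\omega
$$

gives, on either lattice,

$$
E=\frac{gN^2}2+\frac1{2\pi}\int(1-\cos\xi)|\hat U|^2d\xi+\frac1{4\pi}\int\kappa(\omega)\big(N^2-|\hat\rho(\omega)|^2\big)d\omega , \tag{8}
$$

where

$$
\kappa(\omega)=\frac1{1-\cos\omega}-g,\qquad \hat\rho(\omega)=\frac1{2\pi}\int\hat U(\xi+\omega)\overline{\hat U(\xi)}\,d\xi .
$$

For $g\le1/2$, the even function $\kappa$ is positive and decreasing on $(0,\pi)$. Formula (8) holds for all $U\in\ell^2$, and it is finite exactly when $U\in X$.

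### B. Onsite-centered solitons

On $\mathbb Z$, write $\hat U=|\hat U|e^{i\theta}$, and let $U^\sharp$ have Fourier transform $|\hat U|$. The two sequences have equal norms and equal hopping energies. Put

$$
A(\xi,\omega)=|\hat U(\xi+\omega)\hat U(\xi)|,\qquad \Theta(\xi,\omega)=\theta(\xi+\omega)-\theta(\xi).
$$

Then (8) gives

$$
E(U)-E(U^\sharp)=\frac1{16\pi^3}\iiint\kappa(\omega)A(\xi,\omega)A(\xi',\omega)\big\{1-\cos[\Theta(\xi,\omega)-\Theta(\xi',\omega)]\big\}\,d\xi\,d\xi'\,d\omega . \tag{9}
$$

*Centering.* For a positive ground state $u$, the nonnegative integral (9) must vanish. Since $\hat u$ is entire, $A>0$ almost everywhere. Thus $e^{i\theta}$ is an eigenfunction of almost every translation, so it is a single Fourier mode. After a lattice shift, $\hat u\ge0$, and $u$ is even.

This identifies ground states with minimal onsite solitons. It also shows that no offsite soliton is a ground state.

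*Odd perturbations.* For such a $u$ we have $Q\ge0$. Suppose that $Q(v)=0$ for a real odd $v$. The function $\vartheta=-i\hat v/\hat u$ is real, odd and finite almost everywhere.

Apply (9) to $U=u+tv$, rescaled to norm $N$. Its Fourier phase is $\arctan(t\vartheta)$, and the left side of (9) is at most $E(U)-E(u)=o(t^2)$. Divide by $t^2$ and use Fatou's lemma. It follows that $\vartheta(\xi+\omega)-\vartheta(\xi)$ is independent of $\xi$ for almost every $\omega$.

This difference must be zero, because translations preserve the distribution of values of $\vartheta$. Hence $\vartheta$ is constant, and oddness gives $v=0$.

*Isolation.* Let $v\perp u$ be even, with $v_0=0$. By (6), the odd sequence $\operatorname{sign}(n)v_n$ has the same value of $Q$. Therefore $Q$ is positive, and hence coercive, on this subspace.

Consider critical points of $E$ among real even sequences with norm $N$ and prescribed central value $t$. By the analytic implicit function theorem, those near $u$ form an analytic curve $u(t)$, defined for $t$ near $u_0$.

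The set $\mathcal S$ of positive even ground states is compact, and its elements near $u$ lie on this curve. If $u$ is not isolated in $\mathcal S$, the analytic function $E(u(t))$ is constant, so the whole curve lies in $\mathcal S$. This is impossible when $u$ maximizes $u_0$ over the compact set of non-isolated points.

Hence there are no such points, and $\mathcal S$ is finite. Each ground state is a strict local minimizer, and Lemma 1 gives its stability.

### C. Offsite-centered solitons

Let $u$ be a minimal offsite soliton. Then $f=\hat u$ is real, even and entire, with $f(\xi+2\pi)=-f(\xi)$. We first show that $f>0$ on $(-\pi,\pi)$.

On the circle $\mathbb T=\mathbb R/4\pi\mathbb Z$ we have $\hat\rho=f*f/4\pi$. We use the Riesz inequality on the circle [11]: for bounded real functions, $\int_{\mathbb T}f_1\,(f_2*f_3)$ does not decrease when all three are replaced by their symmetric decreasing rearrangements.

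Let $f^*$ be the rearrangement of $f$ on $\mathbb T$. Since $f$ and $-f$ are equimeasurable, $f^*$ is again antiperiodic. On $(-\pi,\pi)$ it equals the rearrangement of $|f|$. It is therefore the transform of an even sequence of norm $N$, whose density we denote by $\rho_*$.

Given a set $D\subset(-\pi,\pi)$, shift by $2\pi$ the part of $D$ on which $\hat\rho<0$. Antiperiodicity and the Riesz inequality give

$$
\int_D|\hat\rho|\le\int_{-|D|/2}^{|D|/2}\hat\rho_* .
$$

Let $a$ be the rearrangement of $|\hat\rho|$ on $(-\pi,\pi)$. Integrating the last inequality over the level sets of $a$ gives $\int_{-t}^ta^2\le\int_{-t}^ta\hat\rho_*$ for $t\le\pi$. By the Cauchy–Schwarz inequality,

$$
\int_{-t}^t\hat\rho^2\le\int_{-t}^ta^2\le\int_{-t}^t\hat\rho_*^2 .
$$

The weight $\kappa$ is a positive superposition of indicators of centered intervals. Thus replacing $f$ by $f^*$ does not increase the last term of (8). It strictly decreases the hopping term unless $|f|=f^*$ on $(-\pi,\pi)$.

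By minimality, $|f|$ is nonincreasing on $(0,\pi)$. Since $f$ is entire and $f(0)>0$, it is positive there.

Now define real sequences $u^t$ by $\hat u^t(\xi)=e^{-i\xi t}f(\xi)$ for $|\xi|\le\pi$. Because $f(\pm\pi)=0$, this is a smooth curve in the space with $\sum(1+n^2)u_n^2<\infty$, and hence in $X$. The norm and hopping energy are constant along it.

For $0<\omega<2\pi$, set

$$
R(\omega)=\frac1{2\pi}\int_{-\pi}^{\pi-\omega}f(\xi+\omega)f(\xi)\,d\xi>0 .
$$

Splitting the integral for $\hat\rho$ at $\xi=\pi-\omega$ gives

$$
\hat\rho^t(\omega)=e^{-i\omega t}\big[R(\omega)-e^{2\pi it}R(2\pi-\omega)\big],\qquad 0<\omega<\pi .
$$

Consequently,

$$
E(u^t)=E(u)-B(1-\cos2\pi t),\qquad B=\frac1\pi\int_0^\pi\kappa(\omega)R(\omega)R(2\pi-\omega)\,d\omega>0 . \tag{10}
$$

The integral converges because $R(2\pi-\omega)=O(\omega^3)$. Thus $Q(\partial_tu^t|_{t=0})=-2\pi^2B<0$, which completes the proof of Theorem 1. Setting $t=1/2$ in (10) also shows that the Peierls–Nabarro barrier is at least $2B$.

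## IV. REPULSIVE ONSITE INTERACTIONS: LARGE NORMS

Define $g_k=1/[1-\cos(\pi/k)]$, so that

$$
g_1=\tfrac12,\quad g_2=1,\quad g_3=2,\quad g_4=2+\sqrt2,\quad g_5=3+\sqrt5,\ \dots
$$

**Theorem 2.** *Let $g>1/2$ and $g_k\le g<g_{k+1}$, and let $N$ be sufficiently large. If $k$ is odd, all onsite solitons are stable and all offsite solitons are unstable. If $k$ is even, the reverse holds.*

### A. General estimates

From now on $g>1/2$. Put

$$
\epsilon=1/g,\qquad w=\sqrt g\,u,\qquad b=\sqrt{N/2},
$$

and define $q\in(0,\pi)$ by $\cos q=1-\epsilon$. Equation (4) becomes

$$
w^2-p=\frac{\Delta w}{2w},\qquad \Delta p=-2\epsilon w^2,\qquad \nabla p_x=-N+2\epsilon\sum_{n>x}w_n^2 . \tag{11}
$$

Thus $p$ is even and concave, with $|\nabla p|<N$. It is positive where $w$ is maximal.

Writing $p_+=\max(p,0)$, we have

$$
p-1<w^2\le p_++b . \tag{12}
$$

The lower bound is immediate from (11). For the upper bound, let $a>0$ be the maximum of $w^2-p_+$, attained at $n$. Then $w_n^2\ge a$ and $w_{n\pm1}^2\le w_n^2+N$. Hence $a\le\sqrt{1+N/w_n^2}-1\le N/2a$, so $a\le b$.

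Let $n_1$ be the first positive site with $p\le-1$. From this site onward $w$ is convex and bounded, hence nonincreasing. Then (11) gives

$$
w_n\le\frac{w_{n-1}}{1+2|p_n|}\le\frac{w_{n-1}}3\quad(n\ge n_1),\qquad \sum_{n\ge n_1}w_n^2\le 2b . \tag{13}
$$

Finally, $y_n=\cos qn$ solves $\Delta y+2\epsilon y=0$. For any even sequence $P$ and any site $j\ge0$, summation by parts gives

$$
2(P_{j+1}y_j-P_jy_{j+1})=\sum_{|n|\le j}y_n(\Delta P+2\epsilon P)_n . \tag{14}
$$

Take $P=p-1$, and let $j$ be the last site below $\pi/2q$. The right side is negative by (12), while $y_j>0\ge y_{j+1}$. It follows that

$$
p_n\le1\quad\text{at all sites with } |n|\ge\pi/2q . \tag{15}
$$

### B. The limiting profiles

Fix $g$ and let $N\to\infty$. Constants in the rest of this section may depend on $g$.

By (11) and (13), $\nabla p_{n_1-1/2}=-N+O(\sqrt N)$. If $p_{n_1-1}\le1$, then (12) gives the same slope on the preceding bond, so $p_{n_1-2}>N/2$. Thus the sites with $p\le1$ contribute only $O(\sqrt N)$ to $\sum w^2=gN$. By (15), the remaining sites lie in a fixed finite set.

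Along subsequences, $p/N\to\bar p$ and $w^2/N\to\bar p_+$, where

$$
\Delta\bar p=-2\epsilon\bar p_+,\qquad \sum\bar p_+=g .
$$

Hence $\bar p_n$ is a positive multiple of $\cos qn$ up to and including the first site with $n\ge\pi/2q$. Beyond that site it has slope $-1$.

The condition $g_k\le g<g_{k+1}$ means $k\le\pi/q<k+1$. The two lattices then behave as follows.

- On the lattice containing $(k-1)/2$, which is $\mathbb Z$ for odd $k$, we have $\bar p>0$ on a set $I$ of $k$ sites and $\bar p<0$ elsewhere.
- On the other lattice, $\bar p>0$ on $k+1$ sites if $g>g_k$. If $g=g_k$, it vanishes at the two end sites $\pm k/2$.

For $v\perp w$, put $\sigma=wv$ and $G_x=\sum_{n<x}\sigma_n$. Then (6) reads

$$
Q=\langle v,L_-v\rangle+2\sum\sigma^2-4\epsilon\sum G^2 . \tag{16}
$$

If $\sigma$ has zero sum and is supported on $l$ consecutive sites, the lowest eigenvalue of the Dirichlet Laplacian for $G$ gives the sharp inequality

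$$
\sum\sigma^2\ge\frac2{g_l}\sum G^2 . \tag{17}
$$

### C. The stable and unstable families

*The $k$-site family.* Here $w^2\asymp N$ on $I$. Outside $I$ we have $p\le-cN$, so (13) gives $w_n^2\le CN^{-1}9^{-|n|}$. Set

$$
\alpha=\|\sigma\|_{\ell^2(I)},\qquad \beta=N^{-1/2}\|v\|_{\ell^2(I^c)} .
$$

Then $\sum_{n\notin I}(1+|n|)|\sigma_n|\le C\beta$. Moving the exterior part of $\sigma$ to the end sites of $I$ changes $\sigma$ and $G$ by $O(\beta)$ in $\ell^2$. Since $g\ge g_k$, inequality (17) yields

$$
2\sum\sigma^2-4\epsilon\sum G^2\ge-C\beta(\alpha+\beta).
$$

We need two bounds for $L_-$. First, $L_-\ge w^2-p$ and (12) give

$$
\langle v,L_-v\rangle\ge cN^2\beta^2-C\alpha^2/N .
$$

Second, keep only the bonds inside $I$ in (5). Poincaré's inequality on $I$, together with $|\sum_I\sigma|\le C\beta$, gives

$$
\langle v,L_-v\rangle\ge(c\alpha^2-C\beta^2)/N .
$$

A convex combination, with a small fixed weight on the first bound, gives $\langle v,L_-v\rangle\ge c(\alpha^2/N+N^2\beta^2)$. For large $N$ this dominates $C\beta(\alpha+\beta)$. Hence $Q>0$, and the family is stable.

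*The other family.* Take $\sigma$ supported on $|n|\le k/2$. Since $-\frac12\Delta\le2$,

$$
Q\le\sum\frac{3w^2-p+2}{w^2}\,\sigma^2-4\epsilon\sum G^2 .
$$

If $g>g_k$, all the weights in the first sum tend to $2$. The optimizer of (17) with $l=k+1$ then makes $Q$ negative, because $g<g_{k+1}$.

If $g=g_k$, then $k\ge2$ and $q=\pi/k$. At the interior sites, $w^2-p=O(1)$ by (11). Equation (14), with $P=p$ and $j=k/2-1$, therefore gives $p_{k/2}=O(1)$. Equation (11) at $k/2$ then forces $w_{k/2}\to\infty$. Thus the two end weights tend to $3$.

Choose $\sigma_n=\sin qn$ at the interior sites and $\sigma_{\pm k/2}=\pm\frac12$. On the $k$ intervening bonds, $G_x=-\cos(qx)/[2\sin(q/2)]$, so $4\epsilon\sum G^2=k$. The upper bound for $Q$ tends to

$$
2\Big(\frac k2-1\Big)+\frac32-k=-\frac12 .
$$

This proves Theorem 2.

## V. REPULSIVE ONSITE INTERACTIONS: AN ARBITRARY NORM

**Theorem 3.** *Fix any $N>0$, and put $s_g=\pi\sqrt{g/8}$. There is a real-analytic function $\chi_N$, with period $1$ and zero mean, such that $\chi_N(s+\frac12)\not\equiv\chi_N(s)$ and*

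$$
\Lambda_{\rm on}=1-\frac{2\chi_N(s_g)+o(1)}{s_g},\qquad
\Lambda_{\rm off}=1-\frac{2\chi_N(s_g+\frac12)+o(1)}{s_g} \tag{18}
$$

*as $g\to\infty$, uniformly over all solitons of norm $N$ of the respective type.*

*Consequently, for each type there are two interlacing infinite sequences of intervals of $g$. All solitons of that type are stable on the first sequence and unstable on the second.*

The last assertion follows from (18) and Lemma 1, since a nonzero function of zero mean takes both signs. Throughout this section, constants may depend on $N$ but not on $g$.

### A. The edge layer

The edge of a wide soliton is described by

$$
-\tfrac12\Delta W+W^3=pW,\qquad p_n=N(s-n),\quad n\in\mathbb Z . \tag{19}
$$

For real $s$, the calculations behind (12) show that $\sqrt{(p-1)_+}$ is a subsolution and $\sqrt{p_++b}$ is a supersolution. Monotone iteration on growing intervals gives a positive solution between them. It decays on the right as in (13).

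Moreover, $W\ge c>0$ wherever $p>-1$. Indeed, $W\ge1$ where $p\ge2$, and $W_{n-1}\le2(2+b)W_n$ at the boundedly many intermediate sites.

Let $M=-\frac12\Delta+3W^2-p$ and $h=1+CW$. Considering $p\le-1$ and $p>-1$ separately, we find for large $C$ that

$$
Mh=3W^2-p+2CW^3\ge W>0 . \tag{20}
$$

This gives a maximum principle: if $Mv\le0$ and $\limsup_{|n|\to\infty}v_n\le0$, then $v\le0$. Otherwise, a positive maximum of $v/h$ would contradict (20).

The difference of two solutions $W,\tilde W$ within the stated bounds tends to zero at both ends. It is annihilated by $-\frac12\Delta+W^2+W\tilde W+\tilde W^2-p$, for which $1+CW$ is again a strict supersolution when $C$ is large. Thus the solution $W(s)$ is unique.

Now allow complex $s$, and write $W_n=\sqrt{N(-n)_+}+\eta_n$ with complex $\eta\in\ell^\infty$. After division by $1+|n|$, Eq. (19) takes the form

$$
D\eta+K(\eta,s)=0 .
$$

Here $D$ multiplies by $2N$ for $n<0$ and by $N$ for $n\ge0$. The polynomial map $K$ satisfies $|K_n|\le C(1+|n|)^{-1/2}$ on bounded sets. Hence the derivative in $\eta$ is Fredholm of index zero, and closed bounded subsets of the solution set $Z$ are compact.

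At a real solution $W(s)$, bounded solutions of $Mv=0$ tend to zero at infinity, so they vanish by the maximum principle. Uniqueness and compactness make $W(s)$ continuous, and the implicit function theorem makes it real-analytic. Also, $N^{-1}\partial_sW$ is the unique bounded solution of $Mv=W$.

We next obtain estimates valid on all of $Z$. Put $S=\sup_n|W_n|/\sqrt{1+|p_n|}$. Equation (19) gives $S^3\le(1+\sqrt{1+N})S$. Therefore $\zeta_n=W_n/\sqrt{p_n}$ obeys

$$
|\zeta_n(\zeta_n^2-1)|\le C/|p_n|\qquad(|p_n|\ge1).
$$

There is thus a constant $p_*=p_*(N)$ with the following property. If $|p_n|\ge p_*$, then $\zeta_n$ lies within $O(1/|p_n|)$, and within $1/4$, of one of the numbers $0,\pm1$. We call this number the *label* of the site.

On bounded subsets of $Z$, distant sites have label $1$ on the left and $0$ on the right. In the left region, $W=\sqrt p+O(|p|^{-1/2})$. Substitution into $W^2-p=\Delta W/2W$ improves the error to $O(|p|^{-3/2})$. A second substitution, and one use of (19) in the right region, give

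$$
W_n^2-p_n=O(|p_n|^{-2})\ \ \text{(left)},\qquad W_n^2=O(|p_n|^{-3})\ \ \text{(right)} . \tag{21}
$$

These bounds depend only on $N$, provided that the sites $n-2,\dots,n+2$ carry the indicated label.

The regularized norm

$$
F=\sum_{n>0}W_n^2+\sum_{n\le0}(W_n^2-p_n)
$$

therefore converges locally uniformly on $Z$. On the real branch, $W_n(s+1)=W_{n-1}(s)$ implies $F(s+1)=F(s)+Ns$. Hence $F/N-s(s-1)/2$ is periodic. We define $\chi_N$ as its derivative:

$$
\chi_N(s)=\frac12-s+\sum_{n>0}\nu_n+\sum_{n\le0}(\nu_n-1),\qquad \nu=\frac{\partial_sW^2}{N} . \tag{22}
$$

It is real-analytic, has period $1$, and has zero mean.

### B. The pinning does not vanish

We continue the edge solution to large imaginary $s$, where the sites decouple. This combines analytic global continuation [12] with the idea, familiar from Ushiki's theorem [13], of excluding an exact degeneracy by passing to the complex domain.

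Suppose that $\chi_N$ has period $1/2$. Then, for real $s$,

$$
F(s+\tfrac12)-F(s)=\tfrac12Ns+\text{const}. \tag{23}
$$

By Lyapunov–Schmidt reduction, $Z$ is locally an analytic subset of a finite-dimensional complex manifold. Its irreducible component containing the real branch has dimension one. The normalization of this component is a connected Riemann surface $\Sigma$, mapped properly onto it [14]. Both $s$ and $F$ are holomorphic on $\Sigma$, and $s$ has at most countably many critical values.

Choose a real $s_0$ such that the half-lines $s_0+i\tau$ and $s_0+\frac12+i\tau$, $\tau\ge0$, avoid these values. Lift both half-lines to $\Sigma$, starting on the real branch.

Along either half-line, $|p_n|$ does not decrease. By continuity, the labels outside a fixed finite set of sites never change. Thus $\eta$ stays bounded on bounded intervals of $\tau$, and the lift stays in a compact set. Since there are no critical values on the half-lines, both lifts extend to all $\tau\ge0$. Identity (23) holds along them by analytic continuation.

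For large $\tau$, every site has a label, and these labels are constant in $\tau$. Each of the finitely many central sites then has $W_n^2=p_n+O(1)$ or $W_n^2=O(1)$. By (21), the other sites contribute $O(1)$ to $F$. Hence, along each lift,

$$
F=Nas+O(1)\qquad(\tau\to\infty)
$$

with an integer $a$. Equation (23) would require the two integers to differ by $1/2$. This contradiction proves that $\chi_N(s+\frac12)\not\equiv\chi_N(s)$ for every $N>0$.

### C. The shape of a wide soliton

Return to a soliton $(w,p)$ of (11), and let $g\to\infty$. Let $s>0$ be the zero of the piecewise linear interpolant of $p$, and let $j$ be the last site with $j\le s$.

By (11)–(13), the slope of $p$ is $-N+O(\epsilon)$ within any fixed distance of $n_1$. Since $p$ is even, this forces $n_1\to\infty$. It also gives $s=n_1+O(1)$ and

$$
p_n=N(s-n)+O(\epsilon)
$$

within any fixed distance of $s$. Inequality (15) now implies $s\le\pi/2q+O(1)\le C\sqrt g$.

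Moreover,

$$
gN=\sum w^2\le(2s+1)(\max p+b)+O(1),\qquad \max p\le Ns .
$$

Thus $s\asymp\max p\asymp\sqrt g$, and concavity gives

$$
c(s-|n|)\le p_n\le N(s-|n|)\qquad(|n|\le s). \tag{24}
$$

Call the region where $p$ exceeds a large fixed constant the *bulk*. There, (11) and (12) give

$$
w_{n\pm1}-w_n=O(p_n^{-1/2}),\qquad w_n^2-p_n=O(p_n^{-1}). \tag{25}
$$

Hence $\sum_{|n|\le j}|w_n^2-p_n|=O(\log g)$.

Apply (14) with $P=p$. Its left side equals $2\nabla p_{j+1/2}[\cos qs+O(q^2)]$, and its right side is $O(\epsilon\log g)$. Since $qs\le\pi/2+o(1)$, we obtain

$$
s=\frac\pi{2q}+o(1)=s_g+o(1). \tag{26}
$$

The proof of (20) also applies to $w$. It gives $M(1+Cw)\ge w$, with $C$ independent of $g$.

### D. The critical mode

We show that the minimum in (7) is attained by an odd mode. The argument is the classical counting of sign changes [15].

Given $z\in\ell^2$ on the bonds, solve

$$
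\nabla\psi=z,\qquad Mv=w\psi ,
$$

choosing the additive constant in $\psi$ so that $v\perp w$. Define $(Tz)_x=4\epsilon\sum_{n>x}w_nv_n$.

Let $\Gamma$ be the map $v\mapsto G$ of Section IV B, and let $M_\perp$ be the compression of $M$ to $w^\perp$. Then $T=4\epsilon\,\Gamma M_\perp^{-1}\Gamma^*$. Hence $T$ is compact and self-adjoint, with largest eigenvalue $1/\Lambda$.

Suppose that $z\ge0$, so that $\psi$ is nondecreasing. If $J$ is a maximal interval on which $v>0$, then

$$
\sum_Jvw\psi=\langle v1_J,Mv\rangle\ge\langle v1_J,M(v1_J)\rangle>0 .
$$

Thus $\psi>0$ somewhere in $J$. Likewise, $\psi<0$ somewhere in each maximal interval on which $v<0$. No positive entry of $v$ can therefore precede a negative one. Since $v\perp w$, it follows that $Tz\ge0$.

Consequently $T$ has a nonnegative top eigenvector, which can be chosen even by adding its reflection. We obtain odd sequences $v,\psi$ with

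$$
Mv=w\psi,\qquad \nabla\psi_x=4\epsilon\Lambda\sum_{n>x}w_nv_n\ge0 . \tag{27}
$$

Normalize $\psi(+\infty)=1$. Then $|\psi|\le1$, and the maximum principle gives $|v|\le1+Cw$.

The trial sequence defined by $w_nv_n=\operatorname{sign}(n)$ for $|n|\le s/2$, and zero elsewhere, has $\langle v,Mv\rangle\le Cs$ and $\sum G^2\ge cs^3$. Therefore $\Lambda=O(1)$.

For the mode (27), define the residual

$$
r=2wv-\psi=\frac{\frac12\Delta v-(w^2-p)v}{w}. \tag{28}
$$

In the bulk, we estimate it in three steps, using (25).

1. The bound $|v|\le Cw$ gives $r=O(1)$, and hence $v=O(p^{-1/2})$.
2. Substitution in (28) gives $r=O(p^{-1})$, so $v=\psi/2w+O(p^{-3/2})$.
3. We have $\nabla(1/w)=O(p^{-3/2})$ and, by (24) and (27), $\Delta\psi=O(\epsilon)=O(p^{-2})$. Hence $\Delta v=O(p^{-3/2})$, and (28) gives $r=O(p^{-2})$.

Thus

$$
|r_n|\le\frac C{(1+j-n)^2}\qquad(0<n\le j). \tag{29}
$$

For $n>j$, the product $w_nv_n$ decays geometrically by (13). Equation (27) then shows that $\nabla\psi=O(\epsilon)$ and $\psi=1-O(\epsilon)$ within any fixed distance of $j$.

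### E. The stability index

Equations (27) and (28) give

$$
\Delta\psi+2\epsilon\Lambda\psi=-2\epsilon\Lambda r . \tag{30}
$$

Regard $\psi$ as a function of $n/s$. By (26) and (29), its subsequential $C^1$ limits are nondecreasing solutions of

$$
\psi''+\tfrac{\pi^2}4(\lim\Lambda)\psi=0,\qquad \psi(0)=0,\quad\psi(1)=1,\quad\psi'(1)=0 .
$$

It follows that $\Lambda\to1$.

To find the correction, define $q'$ by $\cos q'=1-\epsilon\Lambda$. Multiply (30) by $\sin q'n$ and sum over $0<n\le j$. The boundary term at the center vanishes by oddness. Using (27) at the other end, we get

$$
\psi_j\,\frac{\cos[q'(j+\frac12)]}{2\sin(q'/2)}
=\sin(q'j)\sum_{n>j}2w_nv_n+\sum_{0<n\le j}r_n\sin q'n . \tag{31}
$$

Pass to a subsequence along which $s-j\to s_*\in[0,1]$. The bounds above and the uniqueness statements of Section V A imply, for each fixed integer $n$,

$$
w_{j+n}\to W_n(s_*),\qquad v_{j+n}\to N^{-1}\partial_sW_n(s_*) .
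$$

Also, $q'j\to\pi/2$. By (13), (29) and dominated convergence, the right side of (31) tends to

$$
\sum_{n>0}\nu_n+\sum_{n\le0}(\nu_n-1)=\chi_N(s_*)+s_*-\tfrac12 .
$$

The left side is therefore bounded, and it equals $\pi/2q'-j-\frac12+o(1)$. Since every sequence of solitons with $g\to\infty$ has such a subsequence, we conclude that

$$
\frac\pi{2q'}=s+\chi_N(s-j)+o(1)
$$

uniformly over all solitons.

Finally, $\Lambda=(q'/q)^2[1+O(\epsilon)]$. Combining this with (26) gives

$$
\Lambda=1-\frac{2\chi_N(s_g-j)+o(1)}{s_g}.
$$

The site $j$ is an integer for onsite solitons and a half-integer for offsite ones. This is (18), and Theorem 3 is proved.

## VI. CONCLUSION

For $g\le1/2$, the ground states of Eq. (1) are onsite-centered and stable at every norm, and minimal offsite solitons are unstable. This proves the behavior computed in [3] for attractive and zero contact interactions, and extends it into the repulsive range.

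Stronger repulsion does not favor one type permanently. At large norms, offsite solitons are stable for $1\le g<2$, in agreement with the computations of [3] at $g=1$. Onsite solitons take over for $2\le g<2+\sqrt2$, and the alternation continues without end. At every fixed norm, each type undergoes infinitely many stability switches, with asymptotic period $\sqrt8/\pi$ in $\sqrt g$. The sign of one periodic function, determined by the edge equation (19), governs both types.

Several questions remain open. The largest $g_*$ such that the conclusions of Theorem 1 hold for all $g<g_*$ lies between $1/2$ and $1$, but we have not determined it. The bistability reported in [3] for $g=1$ and $N\le0.4$ is neither confirmed nor excluded here. We have not proved that the solitons are unique, or that the stability windows of the two types are complementary at moderate norms. Lastly, our results concern Eq. (1). Perturbations that make the two condensate components unequal require a separate analysis.
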